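\documentclass[12pt, reqno, letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\res{\mathord{\upharpoonright}}
\newcommand\cat{{}^\frown}
\newcommand\BB{{\mathcal B}}
\newcommand\PP{{\mathcal P}}
\newcommand\RR{{\mathcal R}}
\newcommand\PPP{\mathbb{P}}
\newcommand\cc{\mathfrak{c}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\CS{\mathrm{CS}}
\newcommand\cf{\mathrm{cf}}
\newcommand\lh{\mathrm{lh}}
\newcommand\dom{\mathrm{dom}}
\newcommand\ran{\mathrm{ran}}
\newcommand\Princ{\mathrm{Princ}}

\title{Separable Scattered Spaces in Forcing Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cardinal sequences of the separable locally compact
scattered spaces in the Cohen, random, and side-by-side random extensions
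of a model of GCH, for all lengths and all values of the continuum.
In particular, such a space has at most $\aleph_1$ levels of size
$\le\aleph_1$. We also derive Kunen's bound on the number of countable
levels from a combinatorial principle which holds in the Cohen, random,
and Hechler models.
\end{abstract}

\maketitle

Throughout, ``space'' means ``Hausdorff space'', and LCS stands for
``locally compact scattered''. We use the following notation:

\begin{definition}
For a scattered space $X$:
\begin{itemize}
\item[1.] $X^{(\alpha)}$ is the $\alpha^{\mathrm{th}}$ Cantor-Bendixson
derivative of $X$.
\item[2.] $\hgt(X)$ is the least $\alpha$ with $X^{(\alpha)}=\emptyset$.
\item[3.] The \emph{levels} of $X$ are the sets
$I_\alpha(X)=X^{(\alpha)}\setminus X^{(\alpha+1)}$, for $\alpha<\hgt(X)$.
\item[4.] $\CS(X)=\langle |I_\alpha(X)| : \alpha<\hgt(X)\rangle$ is the
\emph{cardinal sequence} of $X$.
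\end{itemize}
\end{definition}
\noindent
The density of $X^{(\alpha)}$ is $|I_\alpha(X)|$. An LCS space is
zero-dimensional, and each $x\in I_\alpha(X)$ has a compact open
neighborhood which meets $X^{(\alpha)}$ only in $x$.
Continuous images of compact scattered spaces are scattered.

We are concerned with the following statements, where $\kappa$ and $\mu$
are uncountable cardinals and $\kappa$ is regular:
\begin{itemize}
\item[$(B)$] No compact scattered space has $\aleph_2$ countable levels.
\item[$(B_\kappa)$] No separable compact scattered space has a strictly
decreasing $\kappa$-sequence of closed sets of density $<\kappa$.
\item[$(C_\mu)$] If $\lambda$ is regular and uncountable, and
$\langle F_\zeta:\zeta<\lambda\rangle$ is a decreasing sequence of closed
sets of density $\le\mu$ in a separable compact scattered space, then
$\bigcap_\zeta F_\zeta$ has density $\le\mu$.
\end{itemize}
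$(B)$ is a consequence of CH, and it fails in the model of Baumgartner
and Shelah \cite{BS}. Extending a result of Just \cite{Ju}, Juh\'asz,
Shelah, Soukup, and Szentmikl\'ossy \cite{JSSS} proved it in the Cohen
extensions of a model of CH. Kunen \cite{Ku} proved it for a larger class
of forcings, called \emph{symmetric} in Definition \ref{def-sym} below,
which includes adding random reals by a measure algebra or side-by-side.
Let $\cc$ be the continuum of the ground model. Kunen's theorem says that
after a symmetric forcing, no compact scattered space contains disjoint
countably infinite sets $E_\xi$, for $\xi<\cc^+$, with
$E_\xi\subseteq\overline{E_\eta}$ for $\eta<\xi$. The closures of such sets
are strictly decreasing, so this follows from the case of $(B_{\cc^+})$
in which all the closed sets are separable.

Theorem \ref{thm-main} shows that the same extensions satisfy $(B_\kappa)$
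for every regular $\kappa>\cc$, and $(C_\mu)$ for $\mu=\cc$ and many
larger $\mu$. Over a model of GCH, this makes the cardinal sequence of a
separable space satisfy the following conditions:

\begin{definition}
\label{def-adm}
A sequence $s=\langle s(\alpha):\alpha<\delta\rangle$ of infinite cardinals
is \emph{admissible} iff:
\begin{itemize}
\item[1.] $s(\alpha)\le 2^{\aleph_0}$ for all $\alpha$.
\item[2.] $|\{\alpha : s(\alpha)<\kappa\}|<\kappa$ for each regular
$\kappa\ge\aleph_2$.
\item[3.] For each $\mu\ge\aleph_1$, the set $\{\alpha: s(\alpha)\le\mu\}$
contains all of its limit points below $\delta$ which have uncountable
cofinality.
\end{itemize}
\end{definition}

There are no further restrictions: we prove in ZFC that every admissible
sequence beginning with $\aleph_0$ is the cardinal sequence of an LCS space.
So we get a complete characterization in these models
(Theorem \ref{thm-char}). For example, after adding $\aleph_2$ Cohen or
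random reals to a model of CH, a sequence
$s:\delta\to\{\aleph_0,\aleph_1,\aleph_2\}$ with $s(0)=\aleph_0$ occurs iff
$\delta<\omega_3$ and $\{\alpha:s(\alpha)\le\aleph_1\}$ has size
$\le\aleph_1$ and is closed in $\delta$ under limits of cofinality $\omega_1$.

Characterizations were known, without the assumption of separability, for
length $\omega_1$ in ZFC \cite{JW2} and for lengths below $\omega_2$ under
GCH \cite{JSW}. At the other extreme from our models, Soukup \cite{So} has
one with large continuum in which every $\omega_2$-sequence of infinite
cardinals $\le 2^{\aleph_0}$ occurs; see also \cite{MS}. In the Cohen
model, the case of $(C_{\aleph_1})$ where the $F_\zeta$ are the first
$\omega_1$ derivatives is in Juh\'asz, Soukup, and Szentmikl\'ossy
\cite[Theorem 4.13]{JSS}.

Kunen also asked whether $(B)$ follows from an abstract principle, such as
$C^s(\omega_2)$ of \cite{JSS}, and especially from one which holds in both
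the Cohen and the random model. We give a principle of the second kind,
$R(\aleph_2)$, which holds in the Hechler model as well
(Theorem \ref{thm-princ}). We also derive $(B_{\aleph_2})$ from Shelah's
principle $\Princ$, which follows from SEP of \cite{JK} and implies
$C^s(\omega_2)$; see \cite{BF}. We have not been able to decide whether
$C^s(\omega_2)$ itself implies $(B)$.

A few remarks: If the level $I_\alpha(X)$ is countable, then $X^{(\alpha)}$
is separable, so our results apply to any LCS space from its first
countable level on. Considering only sequences of infinite cardinals loses
nothing, since only the last level of an LCS space can be finite, and that
level can be deleted. If all levels of an LCS space $X$ are infinite, then
no nonempty $X^{(\alpha)}$ is compact, so the one-point compactification
has cardinal sequence $\CS(X)\cat\langle1\rangle$.

We begin with the construction of spaces. The next two lemmas adapt known
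methods: the blowing up of isolated points (see \cite{MS}), the almost
disjoint amalgamation of \cite{JSSS-tall}, and the recursion of length
$\omega_1$ which produces a thin-tall space (see \cite{JW1}).

\begin{lemma}
\label{lemma-attach}
Let $X$ and $W$ be LCS spaces, with $I_0(W)=\omega$. Let $K_n$, for
$n\in\omega$, be disjoint nonempty compact open subsets of $X$, such that
each compact subset of $X$ meets only finitely many $K_n$, and such that
the $\hgt(K_n)$ are non-decreasing, with supremum $\alpha$. Then the
disjoint union $Y=X\cup W^{(1)}$ has an LCS topology in which $X$ is an
open subspace, $W^{(1)}$ is a closed subspace,
$I_\beta(Y)=I_\beta(X)$ for $\beta<\alpha$, and
$I_{\alpha+\xi}(Y)=I_{\alpha+\xi}(X)\cup I_{1+\xi}(W)$ for all $\xi$.
\end{lemma}
\begin{proof}
For compact open $H\subseteq W$, let
$H^*=(H\setminus\omega)\cup\bigcup_{n\in H\cap\omega}K_n$.
These sets and the open subsets of $X$ form a base, closed under finite
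intersections. To separate $x\in X$ from a point of $H\setminus\omega$,
take a compact open neighborhood of $x$, and delete from $H$ the finitely
many $n$ for which $K_n$ meets it. Hence $Y$ is Hausdorff. Given a cover of
$H^*$ by basic sets, finitely many members $H_i^*$ cover $H\setminus\omega$.
Then $H\setminus\bigcup_iH_i$ is a finite subset of $\omega$, so only
finitely many $K_n$ remain to be covered. Thus $H^*$ is compact.

Every neighborhood of a point of $W^{(1)}$ includes infinitely many $K_n$,
so it meets $X^{(\beta)}$ for each $\beta<\alpha$. Hence
$W^{(1)}\subseteq Y^{(\alpha)}$. Since all $K_n^{(\alpha)}$ are empty, the
$\alpha^{\mathrm{th}}$ derivative of the open set $W^{(1)}\cup\bigcup_nK_n$
is $W^{(1)}$. The formulas for the levels follow.
\end{proof}

Call a sequence $t$ of infinite cardinals \emph{good} iff
$\langle\aleph_0\rangle\cat t=\CS(X)$ for some LCS space $X$, which we call
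a \emph{witness} for $t$. The empty sequence is good. We write $\lh(t)$ for
the length of $t$. Sequences are added pointwise, a sequence being $0$
beyond its length.

\begin{lemma}
\label{lemma-good}
The good sequences have the following closure properties:
\begin{itemize}
\item[1.] If $t$ is good, then $t\cat\langle\aleph_0\rangle$ is good, and
has a $\sigma$-compact witness.
\item[2.] A sum of at most $2^{\aleph_0}$ good sequences is good.
\item[3.] If $s$ and $t$ are good and $\lh(s)$ does not have uncountable
cofinality, then $s\cat t$ is good.
\item[4.] Let $\langle\alpha_j:j<\omega_1\rangle$ be strictly increasing
and continuous, with $\alpha_0=0$ and each $\alpha_{j+1}$ a successor.
Let $t_j$ be good, with $\alpha_j+\lh(t_j)\ge\alpha_{j+1}$, and let $u_j$
consist of $\alpha_j$ zeros followed by $t_j\cat\langle\aleph_0\rangle$.
Then $\sum_{j<\omega_1}u_j$ is good.
\end{itemize}
\end{lemma}
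\begin{proof}
For (1), take the disjoint sum of $\omega$ copies of the one-point
compactification of a witness.

For (2), choose witnesses $W_i$ so that the $I_0(W_i)$ are almost disjoint
subsets of $\omega$ and the $W_i$ are otherwise disjoint. Topologize
$\bigcup_iW_i$ so that each $W_i$ is a clopen subspace.

For (3), let $X$ be the sum of $\omega$ copies of a witness for $s$.
The ordinal $\alpha=1+\lh(s)$ is a successor or has cofinality $\omega$, so
we can choose $K_n$ in the $n^{\mathrm{th}}$ copy as required by
Lemma \ref{lemma-attach}. Apply that lemma with $W$ a witness for $t$.

For (4), we build witnesses $X_j$ for $\sum_{k<j}u_k$, for $j\le\omega_1$,
so that each is an open subspace of the later ones, and $X_j$ is
$\sigma$-compact for $j<\omega_1$. Let $X_0=\omega$, and take unions at
limits. Given $X_j$, write it as an increasing union of compact open sets
$C_n$, and choose non-decreasing $\beta_n$ with
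$\sup_n(\beta_n+1)=1+\alpha_j$. Since $\hgt(X_j)\ge1+\alpha_j$ and all
levels of $X_j$ are infinite, $X_j^{(\beta_n)}$ is not compact. So the
complement of any compact open set meets $X_j^{(\beta_n)}$, and hence meets
$I_{\beta_n}(X_j)$. We can therefore choose, recursively, compact open sets
$K_n$ of height $\beta_n+1$ which miss $C_n\cup\bigcup_{m<n}K_m$.
Now obtain $X_{j+1}$ from Lemma \ref{lemma-attach}, with $W$ a
$\sigma$-compact witness for $t_j\cat\langle\aleph_0\rangle$.
\end{proof}

\begin{lemma}
\label{lemma-exist}
Every admissible sequence is good.
\end{lemma}
\begin{proof}
Let $t$ be admissible; we induct on $\delta=\lh(t)$. Let $t[\beta,\gamma)$
denote $\langle t(\beta+\xi):\beta+\xi<\gamma\rangle$. This is admissible,
so by induction it is good whenever $\gamma<\delta$. The numbers (1)--(4)
refer to Lemma \ref{lemma-good}.

Suppose first that $\delta$ is a limit, and let $\lambda=\cf(\delta)$.
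If $\lambda=\omega$, then $t$ is a countable sum of proper initial
segments. If $\lambda=\omega_1$, apply (4), with the $\alpha_j$ cofinal in
$\delta$ and $t_j=t[\alpha_j,\alpha_{j+1})$. If $\lambda\ge\omega_2$, then
Definition \ref{def-adm}(2) gives a successor $\beta<\delta$ such that
$t\ge\lambda$ on $[\beta,\delta)$. Then $\lambda\le2^{\aleph_0}$, and
$t[\beta,\delta)$ is a sum of $\lambda$ sequences $t[\beta,\gamma)$ with
$\gamma<\delta$. So $t$ is good by (2) and (3).

Now let $\delta=\alpha+1$ and $\nu=t(\alpha)$. By (1) and (2),
$\langle\nu\rangle$ is good, so by (3) we may assume that
$\lambda=\cf(\alpha)$ is uncountable. If $\nu=\aleph_0$, apply (1).
If $\nu=\lambda=\aleph_1$, apply (4), with the $\alpha_j$ cofinal in
$\alpha$ and $t_j=t[\alpha_j,\alpha)$.

In the remaining cases, there is a successor $\beta<\alpha$ such that
$t\ge\lambda$ on $[\beta,\alpha)$. This follows from
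Definition \ref{def-adm}(2) if $\lambda\ge\aleph_2$, and from
Definition \ref{def-adm}(3) if $\lambda=\aleph_1<\nu$. Choose successors
$\beta_i\ge\beta$, for $i<\lambda$, increasing to $\alpha$, and let
$\nu_i\le\nu$ be the least value of $t$ on $[\beta_i,\alpha]$.
The $\nu_i$ are uncountable and non-decreasing, and their supremum is $\nu$
by Definition \ref{def-adm}(3). The sequence
$t[\beta_i,\alpha)\cat\langle\nu_i\rangle$ is the sum of $\nu_i$ copies of
$t[\beta_i,\alpha)\cat\langle\aleph_0\rangle$, so it is good. By (3), so is
$v_i=t[\beta,\alpha)\cat\langle\nu_i\rangle$. If some $\nu_i=\nu$, then
$t[\beta,\delta)=v_i$. If not, then $\lambda=\cf(\nu)\le\nu$, and
$t[\beta,\delta)=\sum_{i<\lambda}v_i$. In either case $t[\beta,\delta)$ is
good, and then $t$ is good by (3).
\end{proof}

The restrictions on cardinal sequences come from the observation that,
given a family of clopen sets, the set of those which contain a given
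point is definable from the family and finitely many of its members.

\begin{definition}
\label{def-D}
Let $\vec a=\langle a_\xi:\xi\in A\rangle$ be a family of subsets of $\omega$.
\begin{itemize}
\item[1.] $Z(\vec a)$ is the closure in $2^A$ of $\{z_n:n\in\omega\}$,
where $z_n(\xi)=1$ iff $n\in a_\xi$.
\item[2.] Let $\sigma$ be a finite partial function from $A$ to $2$.
If, for some $\alpha$, exactly one point $z$ of $Z(\vec a)^{(\alpha)}$
extends $\sigma$, then $D(\vec a,\sigma)=\{\xi\in A:z(\xi)=1\}$.
Otherwise, $D(\vec a,\sigma)=\emptyset$.
\end{itemize}
\end{definition}
\noindent
There is at most one such $\alpha$, since $z$ is isolated in
$Z(\vec a)^{(\alpha)}$.

\begin{lemma}
\label{lemma-D}
Let $X$ be compact scattered, with $\omega$ as a dense subset. Let $U_\xi$,
for $\xi\in A$, be clopen, and let $a_\xi=U_\xi\cap\omega$. Then for each
$w\in X$ there is a $\sigma$ such that
$\{\xi\in A:w\in U_\xi\}=D(\vec a,\sigma)$.
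\end{lemma}
\begin{proof}
Define $f:X\to2^A$ by $f(x)(\xi)=1$ iff $x\in U_\xi$. Then $f$ is
continuous and its range is $Z(\vec a)$, which is therefore scattered.
So $f(w)$ is isolated in some $Z(\vec a)^{(\alpha)}$. Choose a finite
$\sigma\subseteq f(w)$ which isolates it there.
\end{proof}

Next we state the two abstract principles. They are not used in the proofs
of Theorems \ref{thm-main} and \ref{thm-char}. The \emph{rank} of a node in
a tree of finite sequences is the least ordinal exceeding the ranks of its
proper extensions; it is defined iff no infinite branch passes through the
node. The rank of a well-founded tree is the rank of its root.

\begin{definition}
Let $\kappa$ be regular and uncountable.
\begin{itemize}
\item[1.] $R(\kappa)$ is the following statement. Let $x_\xi$, for
$\xi<\kappa$, be reals, and let
$T\subseteq(\mathbb R\times\omega)^{<\omega}$ be a Borel tree. For
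$S\subseteq\kappa$, let $T[S]$ be the tree of all
$\langle(\xi_i,n_i):i<k\rangle$ such that $\xi_0<\dots<\xi_{k-1}$ are in
$S$ and $\langle(x_{\xi_i},n_i):i<k\rangle\in T$. If $T[\kappa]$ is
well-founded, then $T[S]$ has countable rank for some $S$ of size $\kappa$.
\item[2.] $\Princ(\kappa)$ is the following statement. For all large
regular $\chi$, every element of $H(\chi)$ lies in some $M\prec H(\chi)$
such that $M\cap\kappa\in\kappa$ and, for each $a\subseteq\omega$, there is
an $\RR\in M$ with $\RR\subseteq\PP(\omega)$, $|\RR|<\kappa$, and
\[
\forall b\in M\cap\PP(a)\ \exists c\in\RR\ [b\subseteq c\subseteq a]\ \ .
\]
\end{itemize}
\end{definition}
\noindent
The second statement is the form of Shelah's principle which we need.

\begin{lemma}
\label{lemma-princ}
$\Princ(\kappa)$ implies $(B_\kappa)$.
\end{lemma}
\begin{proof}
Let $X$ and $\langle F_\xi:\xi<\kappa\rangle$ be a counterexample, with
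$\omega$ dense in $X$. Let $M$ contain these objects, and let
$\delta=M\cap\kappa$. Choose a clopen $U$ which meets $F_\delta$ and misses
$F_{\delta+1}$. Let $\RR\in M$ be a subalgebra of $\PP(\omega)$ of size
$<\kappa$ which works for both $\omega\cap U$ and $\omega\setminus U$;
note that $\RR\subseteq M$. There is a $\zeta<\delta$ such that for all
$c\in\RR$, if $\overline c$ meets $F_\zeta$ then $\overline c$ meets every
$F_\xi$. Fix $w\in U\cap I_0(F_\zeta)$; then $w\in M$, because
$|I_0(F_\zeta)|<\kappa$. Let $u\in M$ be an ultrafilter on $\RR$ such that
$w\in\overline c$ for all $c\in u$. For $c\in u$, the set $\overline c$
contains $w$ and meets $F_{\delta+1}$, so $c$ meets both $U$ and
$X\setminus U$.

Call a clopen set \emph{big} iff it meets every member of $u$. If $H\in M$
is big, then so is $H\setminus U$. Otherwise, $H\cap c\subseteq U$ for some
$c\in u$, and then $H\cap c\subseteq c'\subseteq U$ for some $c'\in\RR$.
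We have just seen that such a $c'$ is not in $u$, so $c\setminus c'$ is a
member of $u$ which misses $H$. Likewise, $H\cap U$ is big. By
elementarity, every big set is the disjoint union of two big sets. Since
$X$ is big, it maps onto $2^\omega$, a contradiction.
\end{proof}

Kunen \cite{Ku} showed that a tree of independent sequences has large rank
by extending its nodes with smaller and smaller ordinals. The next proof
adds a counting argument which lets us use larger and larger ones instead.

\begin{lemma}
\label{lemma-R}
If $R(\kappa)$ holds, then no compact scattered space contains disjoint
countably infinite sets $E_\xi$, for $\xi<\kappa$, with
$E_\xi\subseteq\overline{E_\eta}$ for $\eta<\xi$. In particular, none has
$\kappa$ countable levels.
\end{lemma}
\begin{proof}
Suppose that $X$ contains such sets. We may assume that $E_0=\omega$ and
$X=\overline{E_0}$. Let $\BB_\xi=\{H_{\xi,n}:n\in\omega\}$ be an algebra of
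clopen sets which separates the points of $E_\xi$, and let the real $x_\xi$
code $\langle H_{\xi,n}\cap\omega:n\in\omega\rangle$. The \emph{atoms} of
$\langle(\xi_i,n_i):i<k\rangle$ are the $2^k$ sets $\bigcap_{i<k}L_i$,
where $L_i$ is $H_{\xi_i,n_i}$ or its complement. Since $\omega$ is dense,
there is a Borel tree $T$ such that $T[\kappa]$ consists of the sequences
with increasing $\xi_i$ whose atoms are all nonempty. $T[\kappa]$ is
well-founded, because $X$ does not map onto $2^\omega$. Fix any
$S\subseteq\kappa$ of size $\kappa$. We show that $T[S]$ has rank
$\ge\kappa$.

Say that $\BB_\eta$ \emph{separates} $(P,Q)$ iff one of its members
includes $P$ and misses $Q$. Each $E_\zeta$ has only countably many pairs
of finite subsets. So we can choose $\zeta'\in S$ above $\zeta$ such that
every such pair which is separated by $\BB_{\zeta'}$ is separated by
$\BB_\eta$ for unboundedly many $\eta\in S$.

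Suppose that all atoms of a node of $T[S]$ meet $E_{\zeta'+1}$. Then each
meets $E_{\zeta'}$ in an infinite set, so some $H\in\BB_{\zeta'}$ splits
every atom into two parts which both meet $E_{\zeta'}$, and hence both meet
$E_\zeta$. Choose finite sets $P\subseteq E_\zeta\cap H$ and
$Q\subseteq E_\zeta\setminus H$, each meeting every atom. Then $(P,Q)$ is
separated by $\BB_\eta$ for some $\eta\in S$ above all ordinals in the node.
So the node has a proper extension in $T[S]$ whose atoms all meet $E_\zeta$.

Now let $\zeta_0=0$ and $\zeta_{\gamma+1}=(\zeta_\gamma)'+1$, taking
suprema at limits. By induction on $\gamma<\kappa$, a node whose atoms all
meet $E_{\zeta_\gamma}$ has rank $\ge\gamma$. This applies to the root for
every $\gamma$.
\end{proof}

We now consider forcing. From here on, $V$ is the ground model,
$\cc=(2^{\aleph_0})^V$, and $G$ is $\PPP$-generic over $V$.

\begin{definition}
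\label{def-sym}
$\PPP$ is \emph{symmetric} iff it is ccc and, for some infinite cardinal
$\theta$, it is either the measure algebra of $2^\theta$ or the finite
support product of $\theta$ copies of one partial order of size $\le\cc$.
\end{definition}

These are the forcings of \cite{Ku}, except that we omit finite $\theta$;
there the continuum is not raised, and our assertions are trivial.
For $J\subseteq\theta$, let $\PPP_J$ be the complete suborder of conditions
which depend only on the coordinates in $J$. Every condition lies in
$\PPP_J$ for some countable $J$, which we call a \emph{support} of it.
A permutation $\pi$ of $\theta$ induces an automorphism $\widehat\pi$ of
$\PPP$, and an injection $e:\omega\to\theta$ induces a complete embedding
$\widehat e:\PPP_\omega\to\PPP$. These maps act on names.

For the next two lemmas, fix a symmetric $\PPP$, a regular $\kappa>\cc$,
and a sequence $\langle a_\xi:\xi<\kappa\rangle\in V[G]$ of subsets of
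$\omega$. In $V$, fix names for the $a_\xi$ of the form
$\dot a_\xi=\widehat e_\xi(\dot b_\xi)$, where $e_\xi:\omega\to\theta$ is an
injection and $\dot b_\xi$ is a nice $\PPP_\omega$-name for a subset of
$\omega$. There are at most $\cc$ possibilities for $\dot b_\xi$.

\begin{definition}
An uncountable $A\subseteq\kappa$ is \emph{homogeneous}, with \emph{root}
$\varrho$, iff $A\in V$ and:
\begin{itemize}
\item[1.] $\dot b_\xi$ is the same for all $\xi\in A$.
\item[2.] $\varrho\subseteq e_\xi$ for all $\xi\in A$.
\item[3.] The \emph{petals} $\ran(e_\xi\setminus\varrho)$, for $\xi\in A$,
are pairwise disjoint.
\end{itemize}
\end{definition}
\noindent
Then $\varrho=e_\xi\cap e_\eta$ for distinct $\xi,\eta\in A$. By the
$\Delta$-system lemma in $V$, if $\nu$ is infinite and
$\nu^{\aleph_0}=\nu$, then every subset of $\kappa$ of size $\nu^+$ has a
homogeneous subset of size $\nu^+$.

As in \cite{JSSS,Ku}, we use automorphisms which permute the petals, but
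we apply them to the sets of Definition \ref{def-D}.

\begin{lemma}
\label{lemma-swap}
Let $A$ be homogeneous. In $V[G]$, write $D(\sigma)$ for
$D(\langle a_\xi:\xi\in A\rangle,\sigma)$. Then:
\begin{itemize}
\item[1.] If $D(\sigma)$ is infinite, then it meets every uncountable
$A'\subseteq A$ which lies in $V$.
\item[2.] If $\lambda<|A|$ is regular and uncountable, and
$D(\sigma_\zeta)$ is infinite for each $\zeta<\lambda$, then there are
distinct $\eta_1,\eta_2\in A$ such that
$\{\eta_1,\eta_2\}\subseteq D(\sigma_\zeta)$ for unboundedly many $\zeta$.
\end{itemize}
\end{lemma}
\begin{proof}
Work in $V$. We first prove:
\begin{itemize}
\item[$(*)$] Let $\eta,\eta_1,\eta_2\in A\setminus\dom(\sigma)$ be
distinct. If $p\Vdash\eta\in\dot D(\sigma)$, and the petals of $\eta_1$ and
$\eta_2$ miss a support of $p$, then some $q\le p$ forces
$\eta_1,\eta_2\in\dot D(\sigma)$.
\end{itemize}
For $i=1,2$, let $\pi_i$ be the permutation of $\theta$ which exchanges
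$e_\eta(n)$ with $e_{\eta_i}(n)$ for all $n$, and moves nothing else. Then
$\widehat\pi_i$ exchanges $\dot a_\eta$ with $\dot a_{\eta_i}$, and fixes
$\dot a_\xi$ for the other $\xi\in A$. Exchanging two entries of $\vec a$
just exchanges the two corresponding coordinates of $Z(\vec a)$, and here
these coordinates are outside $\dom(\sigma)$. Hence
$\widehat\pi_i(p)\Vdash\eta_i\in\dot D(\sigma)$.

So we need a common extension of $p$, $\widehat\pi_1(p)$, and
$\widehat\pi_2(p)$. In a product, these conditions agree outside the three
petals, and on each of these petals at most one of them is nontrivial.
In the measure algebra, let $y$ range over the assignments to the
coordinates outside the three petals, and let $m(y)$ be the measure of the
section of $p$ at $y$. The sections of the three conditions at $y$ are
independent, and each has measure $m(y)$. So the intersection of the three
conditions has measure $\int m(y)^3\,dy>0$. This proves $(*)$.

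A countable set meets only countably many petals, so (1) follows from $(*)$
by a density argument, taking $\eta_1,\eta_2\in A'$.

For (2), suppose that $p$ forces
$\langle\dot\sigma_\zeta:\zeta<\lambda\rangle$ to be a counterexample. For
each $\zeta$, choose $p_\zeta\le p$, $\sigma_\zeta$, and
$\eta^\zeta\notin\dom(\sigma_\zeta)$ such that $p_\zeta$ forces
$\dot\sigma_\zeta=\sigma_\zeta$ and $\eta^\zeta\in\dot D(\sigma_\zeta)$.
Since $|A|>\lambda$, one pair $\eta_1,\eta_2$ satisfies the hypotheses of
$(*)$ for all the triples $p_\zeta,\sigma_\zeta,\eta^\zeta$. Now $p$ forces
that $\{\zeta:\eta_1,\eta_2\in\dot D(\dot\sigma_\zeta)\}$ is bounded in
$\lambda$. By the ccc, $p$ forces some particular $\zeta$ to be outside
this set. That contradicts $(*)$ for $p_\zeta$.
\end{proof}

For some $\kappa$, such as $\aleph_{\omega+1}$, there need not be a
homogeneous set of size $\kappa$. The following substitute works for all
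regular $\kappa>\cc$.

\begin{lemma}
\label{lemma-thin}
There are $S\subseteq\kappa$ of size $\kappa$ and $\zeta<\kappa$ such that
in $V[G]$, for every $D\subseteq S$ of size $\kappa$, there is a
homogeneous $A$ with both $A\cap D$ and $A\cap\zeta$ uncountable.
\end{lemma}
\begin{proof}
Work in $V$. We first find an $S$ of size $\kappa$ such that there are
fewer than $\kappa$ sets $e_\xi\cap e_\eta$ with $\eta<\xi$ in $S$.
If $\kappa=\cc^+$, take $S$ homogeneous. Suppose that $\kappa>\cc^+$. Each
$e_\xi$ has only $\cc$ subsets. So if $\cf(\xi)=\cc^+$, there is a
$g(\xi)<\xi$ such that
\[
\{e_\xi\cap e_\eta:\eta<\xi\}=\{e_\xi\cap e_\eta:\eta<g(\xi)\}\ \ .
\]
By Fodor's lemma, $g$ has a constant value $\beta$ on a stationary set $S$.
Each of the intersections in question is then a subset of some $e_\eta$
with $\eta<\beta$, so there are at most $|\beta|\cdot\cc<\kappa$ of them.

Shrink $S$ so that $\dot b_\xi$ is constant on $S$. For each $\varrho$
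which is the root of a homogeneous subset of $S$, fix one such subset
$A_\varrho$ of size $\aleph_1$. There are fewer than $\kappa$ such roots,
so some $\zeta<\kappa$ includes all the $A_\varrho$.

Let $p$ force that $\dot D\subseteq S$ has size $\kappa$. For $\kappa$ many
$\xi\in S$, there is a $p_\xi\le p$ forcing $\xi\in\dot D$. Among these
$\xi$, find a homogeneous set of size $\cc^+$, with root $\varrho$. At most
$\aleph_1$ of its petals meet a petal of $A_\varrho$, so it has a subset
$A'$ of size $\aleph_1$ such that $A=A'\cup A_\varrho$ is homogeneous. By
the ccc, some $q\le p$ forces that $p_\xi\in\dot G$ for uncountably many
$\xi\in A'$. Then $q$ forces that $A$ is as required.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm-main}
Let $\PPP$ be symmetric. Then in $V[G]$:
\begin{itemize}
\item[1.] $(B_\kappa)$ holds for every regular $\kappa>\cc$. In particular,
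a separable compact scattered space has fewer than $\kappa$ levels of size
$<\kappa$.
\item[2.] $(C_\mu)$ holds whenever $\mu=\sup_{n\in\omega}\nu_n$ for
infinite cardinals $\nu_n$, not necessarily distinct, such that
$\nu_n^{\aleph_0}=\nu_n$ in $V$.
\end{itemize}
\end{theorem}
\begin{proof}
Work in $V[G]$. Let $X$ be compact scattered, with $\omega$ dense in $X$.

For (1), let $\langle F_\xi:\xi<\kappa\rangle$ be a counterexample. Choose
clopen sets $U_\xi$ which meet $F_\xi$ and miss $F_{\xi+1}$. Let
$a_\xi=U_\xi\cap\omega$, and take $S$ and $\zeta$ from
Lemma \ref{lemma-thin}. Every $U_\xi$ with $\xi\ge\zeta$ meets
$I_0(F_\zeta)$, which has size $<\kappa$. So for some $w\in F_\zeta$, the
set $D=\{\xi\in S:w\in U_\xi\}$ has size $\kappa$. Let $A$ be homogeneous,
with $A\cap D$ and $A\cap\zeta$ uncountable. By Lemmas \ref{lemma-D} and
\ref{lemma-swap}(1), $w\in U_\xi$ for some $\xi\in A\cap\zeta$. This is
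impossible, since $w\in F_\zeta\subseteq F_{\xi+1}$.

For (2), let $\langle F_\zeta:\zeta<\lambda\rangle$ be as in $(C_\mu)$, and
let $F$ be its intersection. If $\lambda>\mu$, then the sequence is
eventually constant by $(B_{\mu^+})$. So let $\lambda\le\mu$. Since
$\lambda$ is regular and uncountable, we may assume that $\lambda\le\nu_n$
for all $n$. Suppose that $F$ has distinct isolated points $x_\xi$, for
$\xi<\mu^+$, and choose clopen $U_\xi$ with $U_\xi\cap F=\{x_\xi\}$. Write
$I_0(F_\zeta)=\bigcup_nE^n_\zeta$, where $|E^n_\zeta|\le\nu_n$. Each
$U_\xi$ meets every $I_0(F_\zeta)$, so for some $n$ it meets $E^n_\zeta$
for unboundedly many $\zeta$. After re-indexing, one $n$ works for all
$\xi<\nu_n^+$.

Let $a_\xi=U_\xi\cap\omega$ for $\xi<\nu_n^+$, and let $A$ be homogeneous
of size $\nu_n^+$. For each $\zeta$, the set
$\bigcup_{\zeta\le\zeta'<\lambda}E^n_{\zeta'}\subseteq F_\zeta$ has size
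$\le\nu_n$ and meets all these $U_\xi$. So it contains a point $w_\zeta$
which lies in $U_\xi$ for infinitely many $\xi\in A$. By
Lemmas \ref{lemma-D} and \ref{lemma-swap}(2), there are $\eta_1\ne\eta_2$
such that $w_\zeta\in U_{\eta_1}\cap U_{\eta_2}$ for unboundedly many
$\zeta$. By compactness, $U_{\eta_1}\cap U_{\eta_2}$ meets $F$,
a contradiction.
\end{proof}

\begin{theorem}
\label{thm-char}
Let $\PPP$ be symmetric. Assume either that GCH holds in $V$, or that CH
holds in $V$ and $2^{\aleph_0}\le\aleph_{\omega+1}$ in $V[G]$. Then in
$V[G]$, a sequence $s$ of infinite cardinals with $s(0)=\aleph_0$ is the
cardinal sequence of an LCS space iff $s$ is admissible.
\end{theorem}
\begin{proof}
If $s=\langle\aleph_0\rangle\cat t$ is admissible, then so is $t$, and
Lemma \ref{lemma-exist} applies. Conversely, let $s=\CS(X)$. Since $X$ is
separable, it has at most $2^{\aleph_0}$ compact open sets, and each point
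is the unique point of highest level in one of them. This gives
Definition \ref{def-adm}(1), and also (3) for $\mu\ge2^{\aleph_0}$. By our
assumption, Theorem \ref{thm-main} covers all regular $\kappa\ge\aleph_2$
and all uncountable $\mu<2^{\aleph_0}$. Applying $(B_\kappa)$ and $(C_\mu)$
to the derivatives of the one-point compactification of $X$ gives (2) and
the rest of (3).
\end{proof}

Finally, we verify the abstract principles. This also yields $(B)$ for
some forcings which are not symmetric. Let $\PPP$ be the finite support
iteration, of infinite length $\theta$, of one Suslin ccc forcing coded in
$V$, such as Hechler or amoeba forcing. For $J\subseteq\theta$, let
$\PPP_J$ be the iteration of the same forcing along $J$. We use the
following standard facts (see \cite{JS}), which are also true for
symmetric $\PPP$:
\begin{itemize}
\item[(a)] $\PPP$ is ccc, and $\PPP_J$ is a complete suborder of
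$\PPP_{J'}$ for $J\subseteq J'$.
\item[(b)] Order-preserving bijections $J\to J'$ induce isomorphisms
$\PPP_J\to\PPP_{J'}$, which commute with these inclusions.
\item[(c)] Every name for a real is equivalent to a $\PPP_J$-name for some
countable $J$. For such a $J$, there are at most $\cc$ inequivalent
$\PPP_J$-names for reals.
\end{itemize}

\begin{theorem}
\label{thm-princ}
Let $\kappa=\cc^+$.
\begin{itemize}
\item[1.] If $\PPP$ is symmetric, or is an iteration as above, then
$R(\kappa)$ holds in $V[G]$.
\item[2.] If $\PPP$ is ccc and is a finite support product of partial
orders of size $\le\cc$, not necessarily isomorphic, then $\Princ(\kappa)$,
and hence $(B_\kappa)$, holds in $V[G]$.
\end{itemize}
In both cases, no compact scattered space in $V[G]$ has $\kappa$ countable
levels.
\end{theorem}
\begin{proof}
The last sentence follows from Lemmas \ref{lemma-princ} and \ref{lemma-R}.

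For (1), we follow the counting of ranks in \cite{Ku}, using
order-preserving maps in place of permutations. Work in $V$. Choose
injections $e_\xi:\omega\to\theta$ such that $\dot x_\xi$ and $\dot T$ (a
name for a Borel code) are $\PPP_{\ran(e_\xi)}$-names. We claim that there
is an $S\subseteq\kappa$ of size $\kappa$ such that for $\xi<\eta$ in $S$:
\begin{itemize}
\item[(i)] Which of $<,=,>$ holds between $e_\xi(n)$ and $e_\eta(m)$
depends only on $(n,m)$.
\item[(ii)] The map $e_\xi(n)\mapsto e_\eta(n)$ preserves order, takes
$\dot x_\xi$ to $\dot x_\eta$, and fixes $\dot T$.
\end{itemize}
Given (i), we get (ii) by counting, using (c). For (i), fix a large $\chi$,
and let $\langle M_\xi:\xi<\kappa\rangle$ be a continuous chain of
elementary submodels of $H(\chi)$ of size $\cc$, containing $\theta$ and
$\langle e_\xi:\xi<\kappa\rangle$, with $\xi\subseteq M_\xi$ and
${}^\omega M_\xi\subseteq M_{\xi+1}$. When $\cf(\xi)=\omega_1$, let
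$\tau_\xi(n)$ be the least ordinal in $M_\xi$ which is $\ge e_\xi(n)$; then
$\tau_\xi\in M_\xi$. By Fodor's lemma, there is a stationary $S$ on which
$\tau_\xi$ has a constant value $\tau$ and $\{n:e_\xi(n)=\tau(n)\}$ is
constant. For $\eta\in S$, the way an ordinal in $M_\eta$ compares with
$e_\eta(m)$ is determined by $m$ and the way it compares with $\tau(m)$.
Applying this to $e_\xi(n)\in M_\eta$, and then to $\tau(m)\in M_\xi$,
gives (i).

For $S'\subseteq S$, let $J(S')=\bigcup_{\xi\in S'}\ran(e_\xi)$. If
$|S'|=\kappa$ and $h:S\to S'$ is the order isomorphism, then by (i) and
(ii), the map $e_\xi(n)\mapsto e_{h(\xi)}(n)$ induces an isomorphism
$\PPP_{J(S)}\to\PPP_{J(S')}$ which takes $\dot x_\xi$ to $\dot x_{h(\xi)}$
and fixes $\dot T$. Let $\Sigma$ be the set of ordinals which some
condition forces to be the rank in $\dot T[S]$ of a node whose ordinals
form an initial segment of $S$. There are only countably many possible
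such nodes, so $\Sigma$ is countable by the ccc.

In $V[G]$, suppose that $T[\kappa]$ is well-founded. The root of $T[S]$ has
its rank in $\Sigma$. Any other node, with ordinals $\xi_0<\dots<\xi_k$,
has the same rank in $T[S]$ as in $T[S']$, where
$S'=\{\xi_0,\dots,\xi_k\}\cup(S\setminus\xi_k)$. This rank is computed
correctly in the $\PPP_{J(S')}$-extension, so by the above isomorphism it
also lies in $\Sigma$. The ranks of the nodes form an initial segment of
the ordinals, so $T[S]$ has countable rank.

(2) is a routine argument. In $V$, let $N\prec H(\chi)$ have size $\cc$,
with $\cc\subseteq N$ and ${}^\omega N\subseteq N$, and let $N$ contain
$\PPP$ and a name for the given set. Let $M=N[G]$; then
$M\cap\kappa=N\cap\kappa\in\kappa$. Let $a\subseteq\omega$ have a
$\PPP_J$-name $\dot a$, with $J$ countable. Let
$V'=V[G\cap\PPP_{J\cap N}]$ and $\RR=\PP(\omega)\cap V'$. Then $|\RR|=\cc$,
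and $\RR\in M$ because $J\cap N\in N$. If $b\in M\cap\PP(a)$, then $b$ has
a name $\dot b$ which uses only coordinates in $N$. Fix $p\in G$ forcing
$\dot b\subseteq\dot a$, and let $c\in\RR$ be the set of $n$ such that
$p\res(J\setminus N)$ forces $n\in\dot a$ over $V'$. Then $c\subseteq a$.
Also $b\subseteq c$, since over $V'$ the names $\dot a$ and $\dot b$ use
disjoint sets of coordinates.
\end{proof}

In particular, iterating amoeba forcing over a model of CH shows that $(B)$
is consistent with the additivity of Lebesgue measure being
$2^{\aleph_0}$ and the continuum being arbitrarily large.

\end{document}
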